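\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\op}{^\mathsf{op}}
\newcommand{\rev}{^\mathsf{rev}}
\newcommand{\D}{\mathsf D}
\newcommand{\C}{\mathsf C}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hdim}{Hdim}

\begin{document}

\title{Maschke type theorems in arbitrary duoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bimonoid in an arbitrary duoidal category is separable if and only if it has a normalized integral, provided that a single fusion morphism is invertible. The theorem on coseparability and cointegrals follows by duality. This removes the antipode, the Frobenius condition and the ambient bicategory from B\"ohm's Maschke type theorems. In additive duoidal categories we obtain the corresponding result in every degree: the Hochschild dimension of a Hopf monoid equals the projective dimension of its trivial module. Counterexamples show that the side of the integral, its linearity over the unit object and the invertibility hypothesis are all needed.
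\end{abstract}

\maketitle

\section*{Introduction}

Bialgebras, weak bialgebras, small categories and many bialgebroids are bimonoids in suitable duoidal categories \cite{AM,BL}. There are several proposals as to which bimonoids should be called Hopf. Some ask for the invertibility of canonical morphisms \cite{Street,BS,BCZ}. Others ask for an antipode, whose definition needs more than a duoidal structure. B\"ohm and Lack \cite{BL} defined antipodes in the endohom category $\mathcal B(M,M)$ of a naturally Frobenius map monoidale $M$ in a monoidal bicategory $\mathcal B$. Recently Ardizzoni, Bottegoni, Cigoli and Sciandra \cite{ABCS}, developing a suggestion of B\"ohm, defined them in duoidal categories equipped with a reversion.

Theorems of Maschke type detect separability by normalized integrals. Their Hopf algebraic form goes back to Larson and Sweedler \cite{LS}, and versions for Hopf monads are found in \cite[Theorem 6.5]{BV} and \cite[Theorem 8.11]{TV}. The most general such results for bimonoids that we know of are B\"ohm's \cite[Theorems 2.4 and 3.4]{Bohm}. They characterize the separability and the coseparability of a Hopf monoid in $\mathcal B(M,M)$, for naturally Frobenius $M$. Both proofs are computations with the antipode. They are carried out separately, and it is pointed out in \cite{Bohm} that no duality principle relating them was known.

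The aim of this paper is to prove these theorems in {\em every} duoidal category $(\D,\bullet,j,\circ,i)$, and to extend them to all homological degrees. A bimonoid $a$ has four natural fusion morphisms, one of which is
$$
\gamma^{ll}_x:a\bullet(a\circ x)\to a\circ(a\bullet x).
$$
If its one component at $x=i$ is invertible, then $a$ is separable if and only if it has a normalized left integral. If its component at $x=j$ is invertible, then $a$ is coseparable if and only if it has a normalized left cointegral. The fusion morphism is self-dual, so these two statements are formal duals of each other. If $\D$ is additive and $\gamma^{ll}$ is invertible, then the Hochschild dimension of $a$ equals the projective dimension of the $a$-$i$-bimodule $i$. Maschke's theorem is the case of dimension zero.

In \cite{Bohm} left and right (co)integrals are interchangeable, and one may hope that this too survives without the Frobenius condition. We show that it does not. For a Hopf comonad on an arbitrary map monoidale, one of the two sides in each theorem remains valid, and the other one can fail. We also settle the converse left undecided in \cite[Remark 2.5]{Bohm}. The $i$-linearity of an integral is superfluous for all bimonoids precisely when the monoid $i$ is separable, and this can fail even for naturally Frobenius $M$.

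The paper is organized as follows. Section \ref{sec:hopf} introduces the fusion morphisms and a functor between bimodule categories on which the proofs rest. Separability is treated in Section \ref{sec:sep}, coseparability in Section \ref{sec:cosep} and the Hochschild dimension in Section \ref{sec:dim}. Section \ref{sec:app} contains applications, including the theorems of \cite{Bohm}, and the counterexamples.

The idea of the proofs has a long history. For a Hopf algebra, the separability element is the inverse image of an integral under the fusion map, and the arguments for Hopf monads are of the same nature. The equality of dimensions is known for Hopf algebras (see \cite[Proposition 5.6]{GK}), and Bichon and Nguyen \cite[Corollary 3.4]{BN} extended it to braided Hopf algebras. What we add to this method is to keep track of right $i$-actions. This yields statements about the {\em monoid} $a$ rather than the {\em monad} $a\bullet-$. By Section \ref{sec:groups}, the dimensions attached to these two can differ by any amount.

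\section{Hopf monoids in duoidal categories}\label{sec:hopf}

\subsection{Bimonoids and their symmetries}\label{sec:duoidal}

We use the notation of \cite{BL,Bohm}. In particular, composition is denoted by a dot, and associativity and unit constraints are suppressed. A {\em duoidal category} \cite[Definition 6.1]{AM} is a category $\D$ with monoidal structures $(\bullet,j)$ and $(\circ,i)$, a natural transformation
$$
\xi:(w\circ x)\bullet(y\circ z)\to(w\bullet y)\circ(x\bullet z),
$$
and morphisms $\xi^0:j\to j\circ j$, $\xi_0:i\bullet i\to i$ and $\xi^0_0:j\to i$. The axioms say that, with respect to $\bullet$, the triple $(\circ,\xi,\xi^0)$ is a lax monoidal functor $\D\times\D\to\D$, the triple $(i,\xi_0,\xi^0_0)$ is a monoid, and the constraints of $\circ$ are monoidal natural transformations.

Monoids and modules always refer to $\bullet$, comonoids and comodules to $\circ$. For monoids $b$ and $c$ we write ${}_b\D_c$ for the category of $b$-$c$-bimodules, and we put ${}_b\D={}_b\D_j$ and $\D_c={}_j\D_c$. The left action on $p$ is denoted by $\lambda_p:b\bullet p\to p$. The forgetful functor ${}_b\D_c\to\D_c$ has the left adjoint $b\bullet-$, with counit $\lambda$. Thus any morphism $f:q\to p$ in $\D_c$, whose target lies in ${}_b\D_c$, has the {\em extension} $\lambda_p.(1\bullet f):b\bullet q\to p$ in ${}_b\D_c$.

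Lax monoidal functors preserve monoids and bimodules. So for $p\in{}_b\D_c$ and $p'\in{}_{b'}\D_{c'}$, the object $p\circ p'$ is a $(b\circ b')$-$(c\circ c')$-bimodule, functorially in $p$ and $p'$. Its left action is $(\lambda_p\circ\lambda_{p'}).\xi$, and its right action is given likewise. Since the unit constraints of $\circ$ are monoidal, we have $b\circ i=b$ as monoids and $p\circ i=p$ as $b$-$c$-bimodules.

A {\em bimonoid} is a monoid $(a,\mu,\eta)$ with a comonoid structure $(\delta,\varepsilon)$ such that $\delta:a\to a\circ a$ and $\varepsilon:a\to i$ are monoid morphisms. Via $\varepsilon$, the object $i$ lies in ${}_a\D_i$ and in ${}_i\D_a$. Explicitly, $\lambda_i=\xi_0.(\varepsilon\bullet1)$. The object $i$ is itself a bimonoid.

Reversing $\bullet$ or $\circ$ gives another duoidal category, and $(\D\op,\circ,\bullet)$ is duoidal as well \cite[Section 4.1]{BL}. A bimonoid in $\D$ is a bimonoid in each of these. The last symmetry interchanges $i$ with $j$, $\mu$ with $\delta$, and $\eta$ with $\varepsilon$.

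\subsection{Fusion morphisms}

The {\em fusion morphisms} of a bimonoid $a$ are the following morphisms, natural in the object $x$.
\begin{align*}
\gamma^{ll}_x&:=(\mu\circ1).\xi.(\delta\bullet1):\ a\bullet(a\circ x)\to a\circ(a\bullet x)\\
\gamma^{lr}_x&:=(1\circ\mu).\xi.(\delta\bullet1):\ a\bullet(x\circ a)\to(a\bullet x)\circ a\\
\gamma^{rl}_x&:=(\mu\circ1).\xi.(1\bullet\delta):\ (a\circ x)\bullet a\to a\circ(x\bullet a)\\
\gamma^{rr}_x&:=(1\circ\mu).\xi.(1\bullet\delta):\ (x\circ a)\bullet a\to(x\bullet a)\circ a
\end{align*}

\begin{definition}\label{def:hopf}
Let $s,t\in\{l,r\}$. A bimonoid is a {\em Hopf monoid of type $st$} if $\gamma^{st}_x$ is invertible for all objects $x$.
\end{definition}

For a bialgebra over a field $k$, the map $\gamma^{lr}_k$ sends $h\otimes g$ to $h_1\otimes h_2g$, so the Hopf monoids of type $lr$ are the Hopf algebras. In general, the $\gamma^{st}_x$ are obtained from the fusion operators \cite{BLV} of the opmonoidal monads $a\bullet-$ and $-\bullet a$ by putting one argument equal to $j$. They are also obtained from those of the monoidal comonads $a\circ-$ and $-\circ a$ by putting one argument equal to $i$. So if any one of these four (co)monads is left or right Hopf, then $a$ is a Hopf monoid of some type. The Hopf monoids of \cite{BL,Bohm} are discussed in Section \ref{sec:map}.

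\begin{lemma}\label{lem:sym}
Reversing $\bullet$ changes the first superscript of $\gamma^{st}$, and reversing $\circ$ changes the second one. The morphism $\gamma^{st}_x$ formed in $(\D\op,\circ,\bullet)$ is the morphism $\gamma^{ts}_x$ of $\D$.
\end{lemma}

\begin{proof}
The first sentence is clear from the formulae. Passing to $(\D\op,\circ,\bullet)$ reverses the order of composition, keeps $\xi$, and interchanges $\mu\circ1$ with $\delta\bullet1$ and $1\circ\mu$ with $1\bullet\delta$. This fixes the first and the last formula and interchanges the other two.
\end{proof}

\subsection{A functor between bimodule categories}

Let $a$ be any bimonoid and put $F:=a\circ-$. By Section \ref{sec:duoidal}, if $p$ is a right $i$-module then $F(p)$ is a right module over $a\circ i=a$. If $p\in{}_a\D_i$, then $F(p)$ is an $(a\circ a)$-$a$-bimodule. Restricting along $\delta$, we make it an $a$-bimodule with
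\begin{equation}\label{eq:action}
\lambda_{F(p)}=(\mu\circ\lambda_p).\xi.(\delta\bullet1).
\end{equation}
We obtain functors $F:\D_i\to\D_a$ and $F:{}_a\D_i\to{}_a\D_a$, which commute with forgetting the left actions.

\begin{lemma}\label{lem:F}
For any bimonoid $a$ the following assertions hold.
\begin{itemize}
\item[(1)] $F(i)$ is the regular $a$-bimodule $a$.
\item[(2)] For all $p\in{}_a\D_i$, the following is a commutative diagram in ${}_a\D_a$.
$$
\xymatrix@C=30pt{
a\bullet F(p)\ar[rr]^-{\gamma^{ll}_p}\ar[rd]_-{\lambda_{F(p)}}&&F(a\bullet p)\ar[ld]^-{F(\lambda_p)}\\
&F(p)}
$$
\end{itemize}
\end{lemma}

\begin{proof}
(1) For the regular $i$-bimodule $i$ we have $a\circ i=a$ in ${}_a\D_a$. By the naturality of $\xi$, the action \eqref{eq:action} on $F(i)$ is the restriction of this regular left action along $(1\circ\varepsilon).\delta=1$.

(2) The diagram commutes by \eqref{eq:action}, and its slanted arrows are bimodule morphisms. The morphism $\eta\bullet1:p\to a\bullet p$ is right $i$-linear, so $F(\eta\bullet1):F(p)\to F(a\bullet p)$ is right $a$-linear. By \eqref{eq:action} and the naturality of $\xi$, its extension is
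\begin{align*}
\lambda_{F(a\bullet p)}.(1\bullet F(\eta\bullet1))
&=\big(\mu\circ[(\mu\bullet1).(1\bullet\eta\bullet1)]\big).\xi.(\delta\bullet1)\\
&=(\mu\circ1).\xi.(\delta\bullet1)=\gamma^{ll}_p.
\end{align*}
Hence $\gamma^{ll}_p$ is a bimodule morphism too.
\end{proof}

\section{Separability of a Hopf monoid}\label{sec:sep}

A {\em separability structure} on a monoid $a$ is a section $\nabla$ of $\mu$ in ${}_a\D_a$. The monoid is {\em separable} if it has one. We use B\"ohm's notion of integral \cite[Definition 2.1]{Bohm}.

\begin{definition}
A {\em normalized left integral} for a bimonoid $a$ is a section $\theta:i\to a\bullet i$ of $\lambda_i$ in ${}_a\D_i$. A {\em normalized right integral} is a section $i\to i\bullet a$ of the right $a$-action in ${}_i\D_a$.
\end{definition}

The first lemma is well known.

\begin{lemma}\label{lem:tau}
Let $\nabla$ be a separability structure on a monoid $a$, and let $c$ be any monoid. Then
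$$
\tau_p:=(1\bullet\lambda_p).((\nabla.\eta)\bullet1):p\to a\bullet p
$$
is a section of $\lambda_p$ in ${}_a\D_c$, natural in $p\in{}_a\D_c$. Moreover, $\tau_a=\nabla$.
\end{lemma}

\begin{proof}
Naturality and right $c$-linearity are clear. The morphism $e:=\nabla.\eta$ satisfies $\mu.e=\eta$ and $(1\bullet\mu).(e\bullet1)=\nabla=(\mu\bullet1).(1\bullet e)$. These give $\lambda_p.\tau_p=1$, $\tau_a=\nabla$ and
$$
\tau_p.\lambda_p=(1\bullet\lambda_p).(\nabla\bullet1)=(\mu\bullet1).(1\bullet\tau_p).\qedhere
$$
\end{proof}

So a separability structure $\nabla$ on a bimonoid determines the normalized left integral $\theta_\nabla:=\tau_i$. For the converse, recall that the left $a$-comodules form a monoidal category under $\bullet$. In particular, $a\bullet a$ is a comodule via $\kappa:=(\mu\circ1).\xi.(\delta\bullet\delta)$. For Hopf algebras, separability in categories of comodules was studied in \cite{AMS}.

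\begin{proposition}\label{prop:main}
Let $a$ be a bimonoid for which $\gamma^{ll}_i:a\bullet a\to a\circ(a\bullet i)$ is invertible.
\begin{itemize}
\item[(1)] For any normalized left integral $\theta$, the composite
$$
\nabla_\theta:=\big(\xymatrix@C=32pt{a=a\circ i\ar[r]^-{1\circ\theta}&a\circ(a\bullet i)\ar[r]^-{(\gamma^{ll}_i)^{-1}}&a\bullet a}\big)
$$
is a separability structure.
\item[(2)] The assignments $\theta\mapsto\nabla_\theta$ and $\nabla\mapsto\theta_\nabla$ are mutually inverse bijections between the normalized left integrals and the left $a$-colinear separability structures.
\end{itemize}
\end{proposition}

\begin{proof}
(1) We have $\nabla_\theta=(\gamma^{ll}_i)^{-1}.F(\theta)$. By Lemma \ref{lem:F} this is a morphism of $a$-bimodules, and
$$
\mu.\nabla_\theta=F(\lambda_i).\gamma^{ll}_i.(\gamma^{ll}_i)^{-1}.F(\theta)=F(\lambda_i.\theta)=1.
$$

(2) By the naturality of $\xi$ and counitality, $\gamma^{ll}_i=(1\circ(1\bullet\varepsilon)).\kappa$. That is, $\gamma^{ll}_i$ is the unique colinear morphism to the cofree comodule $a\circ(a\bullet i)$ such that $(\varepsilon\circ1).\gamma^{ll}_i=1\bullet\varepsilon$. Likewise, $1\circ\theta$ is the unique colinear morphism such that $(\varepsilon\circ1).(1\circ\theta)=\theta.\varepsilon$. Hence $\nabla_\theta$ is the unique colinear morphism $a\to a\bullet a$ with
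$$
(1\bullet\varepsilon).\nabla_\theta=\theta.\varepsilon.
$$
On the other hand, $\varepsilon:a\to i$ is left $a$-linear. So for any separability structure $\nabla$, the naturality of $\tau$ gives
$$
(1\bullet\varepsilon).\nabla=\theta_\nabla.\varepsilon.
$$
It follows that $\nabla=\nabla_{\theta_\nabla}$ whenever $\nabla$ is colinear. It also follows that $\theta$ and $\theta_{\nabla_\theta}$ agree after precomposition with $\varepsilon$, hence with the unit $\xi^0_0=\varepsilon.\eta$ of $i$. Both are right $i$-linear, so they are equal.
\end{proof}

Our first main result concerns the seven assertions of \cite[Theorem 2.4]{Bohm}. Separable functors are meant in the sense of \cite{NVV}.

\begin{theorem}\label{thm:sep}
For a bimonoid $a$ in an arbitrary duoidal category $\D$, consider the following assertions.
\begin{itemize}
\item[(i)] The monoid $a$ is separable.
\item[(ii)] $a$ has a normalized left integral.
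\item[(iii)] $a$ has a normalized right integral.
\item[(iv)] The forgetful functor ${}_a\D_i\to\D_i$ is separable.
\item[(v)] The forgetful functor ${}_i\D_a\to{}_i\D$ is separable.
\item[(vi)] The functor in {\rm(iv)} reflects split epimorphisms.
\item[(vii)] The functor in {\rm(v)} reflects split epimorphisms.
\end{itemize}
Assertion {\rm(i)} implies all the others. If $\gamma^{ll}_i$ or $\gamma^{lr}_i$ is invertible, then {\rm(i), (ii), (iv), (vi)} are equivalent. If $\gamma^{rl}_i$ or $\gamma^{rr}_i$ is invertible, then {\rm(i), (iii), (v), (vii)} are equivalent.
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(iv)$\Rightarrow$(vi)$\Rightarrow$(ii) hold for any bimonoid, by the argument of \cite{Bohm}, which we recall. A right adjoint functor is separable if and only if the counit has a natural section \cite{Rafael}. So Lemma \ref{lem:tau} gives (i)$\Rightarrow$(iv). Separable functors reflect split epimorphisms \cite[Proposition 1.2]{NVV}, whence (iv)$\Rightarrow$(vi). The morphism $\lambda_i$ of ${}_a\D_i$ has the section $\eta\bullet1$ in $\D_i$, whence (vi)$\Rightarrow$(ii).

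If $\gamma^{ll}_i$ is invertible, then (ii)$\Rightarrow$(i) by Proposition \ref{prop:main}. The remaining cases follow by Lemma \ref{lem:sym}. Indeed, reversing $\circ$ affects none of the assertions, while reversing $\bullet$ keeps (i) and interchanges (ii), (iv), (vi) with (iii), (v), (vii).
\end{proof}

The Maschke theorem for the monad $a\bullet-$ involves sections of $\lambda_i$ that are only left $a$-linear, see \cite[Remark 2.5]{Bohm}. The next proposition says when these suffice.

\begin{proposition}\label{prop:gap}
For a duoidal category $\D$, the following assertions are equivalent.
\begin{itemize}
\item[(i)] The monoid $i$ is separable.
\item[(ii)] Every bimonoid $a$ for which $\lambda_i$ has a section in ${}_a\D$ has a normalized left integral.
\item[(iii)] The implication in {\rm(ii)} holds for $a=i$.
\end{itemize}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\nabla$ be a separability structure on $i$ and let $\omega$ be a section of $\lambda_i$ in ${}_a\D$. Let $\theta$ be the composite
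$$
\xymatrix{i\ar[r]^-{\nabla}&i\bullet i\ar[r]^-{\omega\bullet1}&a\bullet i\bullet i\ar[r]^-{1\bullet\xi_0}&a\bullet i.}
$$
Each arrow lies in ${}_a\D_i$, with $a$ acting on the first and $i$ on the last factor. Moreover, $\lambda_i.\theta=\xi_0.((\lambda_i.\omega)\bullet1).\nabla=1$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). For $a=i$, the morphism $1\bullet\xi^0_0$ is a left linear section of $\lambda_i=\xi_0$, and a normalized left integral is the same as a separability structure.
\end{proof}

\section{Coseparability of a Hopf monoid}\label{sec:cosep}

We write ${}^b\D^c$ for the category of bicomodules over comonoids $b$ and $c$, omitting the trivial comonoid $i$ from the notation. A comonoid $a$ is {\em coseparable} if $\delta$ has a retraction in ${}^a\D^a$. The next definition is taken from \cite[Definition 3.1]{Bohm}.

\begin{definition}
A {\em normalized left cointegral} for a bimonoid $a$ is a retraction of $(\eta\circ1).\xi^0:j\to a\circ j$ in ${}^a\D^j$. A {\em normalized right cointegral} is a retraction of $(1\circ\eta).\xi^0:j\to j\circ a$ in ${}^j\D^a$.
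\end{definition}

The class of duoidal categories in \cite{Bohm} is not closed under taking opposites in any evident way. Theorem \ref{thm:sep} has no such restriction, so our second main result needs no new computation.

\begin{theorem}\label{thm:cosep}
For a bimonoid $a$ in an arbitrary duoidal category $\D$, consider the following assertions.
\begin{itemize}
\item[(i)] The comonoid $a$ is coseparable.
\item[(ii)] $a$ has a normalized left cointegral.
\item[(iii)] $a$ has a normalized right cointegral.
\item[(iv)] The forgetful functor ${}^a\D^j\to\D^j$ is separable.
\item[(v)] The forgetful functor ${}^j\D^a\to{}^j\D$ is separable.
\item[(vi)] The functor in {\rm(iv)} reflects split monomorphisms.
\item[(vii)] The functor in {\rm(v)} reflects split monomorphisms.
\end{itemize}
Assertion {\rm(i)} implies all the others. If $\gamma^{ll}_j$ or $\gamma^{rl}_j$ is invertible, then {\rm(i), (ii), (iv), (vi)} are equivalent. If $\gamma^{lr}_j$ or $\gamma^{rr}_j$ is invertible, then {\rm(i), (iii), (v), (vii)} are equivalent.
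\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:sep} in $(\D\op,\circ,\bullet)$. By Lemma \ref{lem:sym}, the hypothesis on $\gamma^{st}_i$ becomes the same hypothesis on $\gamma^{ts}_j$. A functor is separable if and only if its opposite is.
\end{proof}

Combining the two theorems, we get the following.

\begin{corollary}\label{cor:both}
A Hopf monoid of type $st$ is separable if and only if it has a normalized integral on the side $s$. It is coseparable if and only if it has a normalized cointegral on the side $t$. For a Hopf monoid of both types $lr$ and $rl$, or of both types $ll$ and $rr$, all seven assertions of Theorem \ref{thm:sep} are equivalent, and so are all seven assertions of Theorem \ref{thm:cosep}.
\end{corollary}

\section{The Hochschild dimension of a Hopf monoid}\label{sec:dim}

In this section we assume that $\D$ is additive, that idempotents split in $\D$, and that $\bullet$ and $\circ$ are additive in each variable.

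We recall some relative homological algebra; see \cite{AMS} for abelian monoidal categories and \cite{Buhler} for exact categories. For monoids $b$ and $c$, the category ${}_b\D_c$ is an exact category, whose short exact sequences are those that are split exact in $\D$. It has enough projectives, namely the retracts of the bimodules $b\bullet x\bullet c$. We denote the projective dimension in it by $\pd_{b,c}$, with values in $\{0,1,\dots,\infty\}$. The {\em Hochschild dimension} of $b$ is $\Hdim(b):=\pd_{b,b}(b)$. Thus $\Hdim(b)=0$ if and only if $b$ is separable. For a bimonoid $a$, we have $\pd_{a,i}(i)=0$ if and only if there is a normalized left integral.

The {\em bar complex} of $p\in{}_b\D_c$ has the terms $B_n(p):=b^{\bullet(n+1)}\bullet p$ for $n\geq-1$. Its differential $\partial_n:B_n(p)\to B_{n-1}(p)$ is the alternating sum of the $n+1$ morphisms applying $\mu$ or $\lambda_p$ to adjacent factors. The morphisms $\eta\bullet1$ contract this complex in $\D$. Since idempotents split, the complex is spliced from short exact sequences
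\begin{equation}\label{eq:syz}
0\to\Omega^{n+1}(p)\to B_n(p)\to\Omega^n(p)\to0,\qquad n\geq0,
\end{equation}
with $\Omega^0(p)=p$. If $p$ is projective in $\D_c$, then $B_n(p)$ is projective in ${}_b\D_c$ for $n\geq0$. In that case $\pd_{b,c}(p)\leq n$ if and only if $\Omega^n(p)$ is projective, that is, if and only if \eqref{eq:syz} splits in ${}_b\D_c$.

\begin{lemma}\label{lem:bar}
Let $p\in{}_b\D_c$ be projective in $\D_c$.
\begin{itemize}
\item[(1)] $\pd_{b,c}(p)\leq n$ if and only if there is a morphism $f:B_n(p)\to B_{n+1}(p)$ in ${}_b\D_c$ such that $\partial_{n+1}.f.\partial_{n+1}=\partial_{n+1}$.
\item[(2)] $\pd_{b,c}(p)\leq\Hdim(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Factor $\partial_{n+1}$ as $\iota.\pi$ through $\Omega^{n+1}(p)$, with $\pi$ epi and $\iota$ mono. If $f$ exists, then $\pi.f$ is a retraction of $\iota$, so \eqref{eq:syz} splits. Conversely, let $\iota'$ be a bimodule retraction of $\iota$. Then $\Omega^{n+1}(p)$ is projective, so $\pi$ has a bimodule section $\pi'$, and we can take $f=\pi'.\iota'$.

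(2) Suppose that $\Hdim(b)\leq n$, and choose $f:B_n(b)\to B_{n+1}(b)$ in ${}_b\D_b$ as in part (1). For $k\geq0$, consider the morphisms
$$
q_k:=1\bullet\lambda_p:\ B_k(b)\bullet p=b^{\bullet(k+1)}\bullet b\bullet p\to B_k(p)
$$
in ${}_b\D_c$. They have the sections $1\bullet\eta\bullet1$, and they satisfy $q_k.(\partial_{k+1}\bullet1)=\partial_{k+1}.q_{k+1}$. Put $f_0:=f.(1\bullet\eta)$ and
$$
f':=q_{n+1}.(f_0\bullet1):B_n(p)\to B_{n+1}(p).
$$
This is a morphism in ${}_b\D_c$. Since $f$ is right $b$-linear, $f=(1\bullet\mu).(f_0\bullet1)$. By the associativity of $\lambda_p$, this implies $q_{n+1}.(f\bullet1)=f'.q_n$. Therefore
\begin{align*}
\partial_{n+1}.f'.\partial_{n+1}.q_{n+1}&=q_n.((\partial_{n+1}.f.\partial_{n+1})\bullet1)\\
&=q_n.(\partial_{n+1}\bullet1)=\partial_{n+1}.q_{n+1}.
\end{align*}
Cancel the epimorphism $q_{n+1}$ and apply part (1).
\end{proof}

The following is our third main result.

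\begin{theorem}\label{thm:dim}
Let $a$ be a Hopf monoid of type $ll$ or $lr$ in a duoidal category satisfying the assumptions of this section. Then the following numbers are equal.
\begin{itemize}
\item[(i)] The Hochschild dimension $\Hdim(a)$.
\item[(ii)] The projective dimension $\pd_{a,i}(i)$.
\item[(iii)] The supremum of $\pd_{a,c}(p)$, over all monoids $c$ and all $p\in{}_a\D_c$ that are projective in $\D_c$.
\end{itemize}
Moreover,
\begin{equation}\label{eq:bounds}
\pd_{a,j}(i)\ \leq\ \Hdim(a)\ \leq\ \pd_{a,j}(i)+\Hdim(i).
\end{equation}
For the types $rl$ and $rr$ the same holds with left and right modules interchanged.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sym} we may assume that the type is $ll$. Since $i$ is a free right $i$-module, (ii)$\,\leq\,$(iii). By Lemma \ref{lem:bar}~(2), (iii)$\,\leq\,$(i).

To prove (i)$\,\leq\,$(ii), we first claim that $F(B_k(i))\cong B_k(a)$ in ${}_a\D_a$ for all $k\geq-1$. For $k=-1$ this is Lemma \ref{lem:F}~(1). By induction and Lemma \ref{lem:F}~(2),
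$$
B_k(a)=a\bullet B_{k-1}(a)\cong a\bullet F(B_{k-1}(i))\cong F(a\bullet B_{k-1}(i))=F(B_k(i)),
$$
where the second isomorphism is $\gamma^{ll}_{B_{k-1}(i)}$. So $F(B_k(i))$ is projective for $k\geq0$.

Now let $\pd_{a,i}(i)\leq n$. Then $\Omega^n(i)$ is a retract of $B_n(i)$ in ${}_a\D_i$, so $F(\Omega^n(i))$ is projective too. The functor $a\circ-$ is additive, so it preserves split exact sequences in $\D$. Hence $F:{}_a\D_i\to{}_a\D_a$ is exact, and
$$
0\to F(\Omega^n(i))\to F(B_{n-1}(i))\to\cdots\to F(B_0(i))\to F(i)=a\to0
$$
is a projective resolution of length $n$. (For $n=0$, the bimodule $a=F(\Omega^0(i))$ is itself projective.) Thus $\Hdim(a)\leq n$.

The first inequality in \eqref{eq:bounds} is the case $c=j$, $p=i$ of (iii). For the second one, let $n=\pd_{a,j}(i)$ be finite. The bar complex of $i$ is a projective resolution both in ${}_a\D_i$ and in ${}_a\D$. Hence the $a$-$i$-bimodule $\Omega^n(i)$ is projective in ${}_a\D$. Lemma \ref{lem:bar}~(2), applied to $\bullet\rev$, gives $\pd_{a,i}(\Omega^n(i))\leq\Hdim(i)$. Therefore $\pd_{a,i}(i)\leq n+\Hdim(i)$.
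\end{proof}

\begin{remark}
The proof uses the invertibility of $\gamma^{ll}_x$ only for the objects $x=a^{\bullet k}\bullet i$, $k\geq0$. We do not know whether $x=i$ alone suffices in positive degrees.

The assumptions of this section are self-dual. So for a Hopf monoid of type $ll$ or $rl$, the injective dimension of $a$ in ${}^a\D^a$ equals that of $j$ in ${}^a\D^j$. For the types $lr$ and $rr$ it equals that of $j$ in ${}^j\D^a$.
\end{remark}

\section{Applications and counterexamples}\label{sec:app}

\subsection{Hopf comonads on map monoidales}\label{sec:map}

Let $(M,m,u)$ be any map monoidale in a monoidal bicategory $\mathcal B$, and let $m^*$ and $u^*$ be the right adjoints of $m$ and $u$. In this subsection dots denote horizontal composition, and juxtaposition denotes the monoidal product of $\mathcal B$. The category $\mathcal B(M,M)$ is duoidal, with
$$
x\circ y=y.x,\qquad i=1,\qquad x\bullet y=m.xy.m^*,\qquad j=u.u^*,
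$$
and its bimonoids are the monoidal comonads on $M$; see \cite{Street} and \cite[Section 3.3]{BL}. A monoidal comonad $a$ has a Hopf map and a co-Hopf map \cite[Section 3.4]{BL},
$$
\hat\beta:m.aa\to a.m.a1,\qquad\hat\zeta:aa.m^*\to1a.m^*.a.
$$
It is a {\em Hopf comonad} if $\hat\beta$ is invertible. The morphisms $\gamma^{rl}_x$ and $\gamma^{lr}_x$ are the Galois and co-Galois maps of \cite[Sections 3.5 and 3.6]{BL}, at the regular module and comodule respectively. By the formulae given there, up to coherence isomorphisms,
\begin{equation}\label{eq:whisker}
\gamma^{lr}_x=\hat\beta.1x.m^*\qquad\text{and}\qquad\gamma^{rl}_x=m.x1.\hat\zeta.
\end{equation}
None of this uses a Frobenius condition.

\begin{theorem}\label{thm:map}
Let $a$ be a Hopf comonad on an arbitrary map monoidale $M$, regarded as a bimonoid in $\mathcal B(M,M)$.
\begin{itemize}
\item[(1)] $a$ is separable if and only if it has a normalized left integral.
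\item[(2)] $a$ is coseparable if and only if it has a normalized right cointegral.
\item[(3)] If $\mathcal B(M,M)$ satisfies the assumptions of Section \ref{sec:dim}, then $\Hdim(a)=\pd_{a,i}(i)$.
\item[(4)] If $M$ is naturally Frobenius, then {\rm(1)--(3)} hold also with left and right interchanged. All seven assertions of Theorem \ref{thm:sep} are then equivalent, and so are those of Theorem \ref{thm:cosep}.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:whisker}, $a$ is a Hopf monoid of type $lr$. So Corollary \ref{cor:both} and Theorem \ref{thm:dim} give (1)--(3). For naturally Frobenius $M$, the invertibility of $\hat\beta$ is equivalent to that of $\hat\zeta$; see \cite[Theorem 7.2]{BL} and \cite[Remark 1.2]{Bohm}. Then $a$ is also of type $rl$, and (4) follows in the same way.
\end{proof}

The last sentence of part (4) is \cite[Theorems 2.4 and 3.4]{Bohm}. Part (3) applies to the linear examples of \cite{Bohm}, such as weak Hopf algebras and Hopf algebroids over central base algebras.

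\begin{remark}
In \cite[Section 2]{ABCS}, the Galois and co-Galois maps are shown to be invertible also for Hopf monoids in duoidal categories with a reversion. (The symbols $\circ$ and $\bullet$ are interchanged there.) These Hopf monoids are therefore of types $lr$ and $rl$, and Corollary \ref{cor:both} applies to them.
\end{remark}

\subsection{Extensions of bialgebras}

Let $B$ be any bialgebra over a commutative ring $k$. The category of $B$-bimodules is duoidal, where $\bullet=\otimes_B$, $j=B$, $\circ=\otimes_k$ with the diagonal actions, and $i=k$. A bialgebra morphism $B\to A$ makes $A$ a bimonoid in it. If $A$ has an antipode $S$, then
$$
\gamma^{lr}_x:h\otimes_B(y\otimes g)\mapsto(h_1\otimes_By)\otimes h_2g
$$
has the inverse $(h\otimes_By)\otimes g\mapsto h_1\otimes_B(y\otimes S(h_2)g)$, for $h,g\in A$ and $y\in x$. No antipode on $B$ is needed.

By Theorem \ref{thm:sep}, $B\to A$ is a separable extension if and only if $A\otimes_Bk$ contains an $A$-invariant element of counit $1$. By Theorem \ref{thm:dim}, the Hochschild dimension of $A$ relative to $B$ equals the projective dimension of the left $A$-module $k$ relative to $B$.

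\subsection{Monoidal categories without duals}\label{sec:side}

We show that parts (1) and (2) of Theorem \ref{thm:map} both become false when left and right are interchanged. So the Frobenius condition cannot simply be deleted from either theorem of \cite{Bohm}.

A small monoidal category $(\C,\otimes,K)$ is a map monoidale in the bicategory of profunctors. Its endohom category consists of the functors $\C\op\times\C\to\mathsf{set}$, and $j(c,d)=\C(c,K)\times\C(K,d)$. For an endofunctor $f$ of $\C$ put $f_*:=\C(-,f-)$. The functor $f\mapsto f_*$ is fully faithful, it takes the identity functor to $i$, and $f_*\circ g_*\cong(gf)_*$. Moreover,
\begin{equation}\label{eq:coend}
(f_*\bullet g_*)(c,d)=\int^{d_1,d_2}\C(c,f(d_1)\otimes g(d_2))\times\C(d_1\otimes d_2,d).
\end{equation}
A monoidal comonad $t$ on $\C$ gives a bimonoid $a:=t_*$. It is a Hopf comonad if the canonical morphisms $t(c)\otimes t(d)\to t(t(c)\otimes d)$ are invertible.

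\begin{example}[A Hopf comonad which has a normalized right integral but is not separable]
Let $\C$ be the monoid, under composition, of order preserving maps $\phi:\{0,1,2\}\to\{0,1,2\}$ with $\phi(n)\leq n$ for all $n$. The pointwise order makes it a monoidal category. Recording $\phi$ by its values at $1$ and $2$, its five elements are
$$
K=[1,2],\qquad v=[0,2],\qquad w=[1,1],\qquad z=[0,1],\qquad0=[0,0].
$$
The order is generated by $0<z<v<K$ and $z<w<K$. The element $K$ is the unit, $0$ is a zero, and
$$
vv=v,\qquad ww=w,\qquad wv=wz=zv=z,\qquad vw=vz=zw=zz=0.
$$
Let $t(d)$ be the greatest element of the submonoid $O=\{0,z,v,K\}$ below $d$. Thus $t(w)=z$, and $t$ fixes the other elements. This is a monoidal comonad. The Hopf condition says that $o\,t(d)=t(od)$ for $o\in O$ and $d\in\C$. It is clear for $d\in O$. For $d=w$, both sides equal $z$ if $o=K$, and $0$ otherwise.

Here \eqref{eq:coend} is the set of connected components of the poset
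$$
P_{f,g}(c,d):=\{(d_1,d_2)\in\C\times\C\ \mid\ c\leq f(d_1)g(d_2),\ d_1d_2\leq d\}.
$$

We claim that $\theta:=1\bullet\eta:i\to i\bullet a$ is a normalized right integral. It is a left $i$-linear section of the right $a$-action. Right $a$-linearity is an equality of two left $i$-linear morphisms out of the free module $i\bullet a$. So it is equivalent to the equality of
$$
\xi^0_0\bullet1,\ \varepsilon\bullet\eta:\ a\to i\bullet a.
$$
If $a(c,d)$ is non-empty, then its only element is the image of the element of $a(t(d),t(d))$. By naturality, it therefore suffices to compare the two morphisms on $a(d,d)$ for $d\in O$. That is, we must connect $(K,d)$ with $(d,K)$ in $P_{1,t}(d,d)$. For the idempotents $d=0,v,K$ we have $(K,d)\geq(d,d)\leq(d,K)$. For $d=z$ we have
$$
(K,z)\geq(w,z)\leq(w,v)\geq(z,v)\leq(z,K).
$$
This proves the claim.

Suppose now that $\nabla$ is a separability structure on $a$. By the Yoneda lemma, morphisms $j\to a\bullet a$ correspond to the components of $P_{t,t}(K,K)=\{(K,K)\}$. Hence $\nabla.\eta=\eta\bullet\eta$, and bilinearity gives $\eta\bullet1=\nabla=1\bullet\eta$. So $(K,z)$ and $(z,K)$ are connected in
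$$
P_{t,t}(z,z)=\{(K,z),\ (w,v),\ (z,v),\ (z,K)\}.
$$
But $(K,z)$ is comparable with none of the other three elements, a contradiction.
\end{example}

\begin{example}[A Hopf comonad which has a normalized left cointegral but is not coseparable]
Let $\C$ be the opposite of a skeleton of the category of finite sets, with $\otimes$ the cartesian product of sets. Let $G$ be a non-trivial finite group. With the diagonal opmonoidal structure, the monad $G\times-$ on finite sets is a monoidal comonad $t$ on $\C$. Its Hopf map is given by the bijections $(g,h,x,y)\mapsto(gh,x,g,y)$.

We have $(a\circ j)(c,d)=\C(c,K)\times\C(K,t(d))$. Since $K$ is initial in $\C$, the morphism $\varepsilon\circ1:a\circ j\to j$ is invertible. It is a retraction of the coaction $j\to a\circ j$, so this coaction is an isomorphism in ${}^a\D^j$. Its inverse is a normalized left cointegral.

If $a$ were coseparable, then the monad $G\times-$ would be separable, because $f\mapsto f_*$ is fully faithful. Natural transformations $G\times-\to G\times G\times-$ correspond to maps $G\to G\times G$. So there would be elements $g,h\in G$ with $(kg,h)=(g,hk)$ for all $k\in G$. This is impossible, since $G$ is non-trivial.
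\end{example}

\subsection{Groups}\label{sec:groups}

A group $G$ is a naturally Frobenius map monoidale in the monoidal bicategory of sets and matrices of vector spaces over a field $k$. Its endohom category $\D$ consists of the $G\times G$-graded vector spaces. The product $\circ$ is the matrix product, and $\bullet$ is the graded tensor product. The monoid $i$ is the group algebra $kG$, with $g$ in degree $(g,g)$.

Take $a=i$. It is the identity comonad, so it is a Hopf monoid in the sense of \cite{Bohm}. It is a free left module over itself, so $\pd_{a,j}(i)=0$.

The diagonal of $G\times G$ and its complement are stable under both actions of $i$. So the bimodules supported on the diagonal form a direct factor of ${}_i\D_i$. Taking the component of degree $(1,1)$, with the conjugation action, is an equivalence from this factor to the category of $kG$-modules. It sends $i$ to the trivial module $k$. Since every short exact sequence in $\D$ splits, we conclude that
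$$
\Hdim(i)=\pd_{kG}(k).
$$
For $G=\mathbb Z^n$ this number is $n$.

Hence the upper bound in \eqref{eq:bounds} is attained for every finite value of $\Hdim(i)$. The lower bound is attained by $a=j$. For $n\geq1$, the Hopf monoid $i$ is not separable, although $\lambda_i$ splits in ${}_a\D$. So the conditions in \cite[Remark 2.5]{Bohm} are strictly weaker than those in \cite[Theorem 2.4]{Bohm}.

\subsection{Non-invertible fusion morphisms}

The last two examples show that the invertibility of $\gamma^{st}_i$ in Theorem \ref{thm:sep} cannot be weakened to one-sided invertibility in $\D$, nor replaced by the invertibility of the morphisms $\gamma^{st}_j$. Their opposites show the corresponding facts for Theorem \ref{thm:cosep}. In both examples $\circ$ is the cartesian product and $i$ is terminal. Any monoidal category with finite products is duoidal in this way, and each of its monoids is a bimonoid.

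\begin{example}
Let $\D$ be the category of $\{0,1\}\times\{0,1\}$-indexed families of sets, with $(x\bullet y)(p,r)=\coprod_qx(p,q)\times y(q,r)$. Let $a$ be the ordered set $0<1$; so $a(p,r)$ is a singleton if $p\leq r$ and is empty otherwise.

We have $a\circ j=j=j\circ a$ and $a\circ a=a$, so all four morphisms $\gamma^{st}_j$ are identities. For $p\leq r$, the $(p,r)$ component of $\gamma^{st}_i$ is the inclusion of the non-empty set $\{q\mid p\leq q\leq r\}$ in $\{q\mid p\leq q\}$ or in $\{q\mid q\leq r\}$. For $p>r$ it is the identity of the empty set. So all four morphisms $\gamma^{st}_i$ are split monomorphisms.

The actions on $a\bullet i$, $i\bullet a$ and $a\bullet a$ do not change the summation index $q$. Hence the constant choices $q=1$ and $q=0$ define a normalized left and a normalized right integral, respectively. A separability structure would have to choose $q=0$ at $(0,0)$ and $q=1$ at $(1,1)$. By bilinearity it would have to choose both at $(0,1)$. So $a$ is not separable.
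\end{example}

\begin{example}
Let $\D$ be the category of vector spaces, with $\bullet=\otimes$, $\circ=\oplus$ and $i=0$. For any algebra $a$, all four morphisms $\gamma^{st}_i$ are equal to $\mu$, so they are split epimorphisms. Since $a\bullet i=0=i\bullet a$, normalized left and right integrals exist, whether or not $a$ is separable.
\end{example}

\end{document}
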